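\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\cx}{\operatorname{\mathsf{cx}}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Res}{\mathsf{Res}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Br}{\mathsf{Br}}
\newcommand{\Db}{\mathsf{D}^b}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\cP}{\mathcal{P}}
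\newcommand{\cD}{\mathcal{D}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}

\title{A lower bound for the complexity of every Specht module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The complexity of a Specht module $S^\la$ for a symmetric group in
characteristic $p$ is at most the $p$-weight $w$ of $\la$. We prove
that it is at least $w-m$, where $m$ is the size of the smallest
component of the $p$-quotient of $\la$. So for every prime and every
partition, the complexity lies between $(1-1/p)w$ and $w$. The proof
uses Rickard complexes to reach a block where the cohomology is
computed by a multiple complex with a filtration of length $m+1$. As an
application we classify the periodic Specht modules: in every
characteristic, they are exactly those of weight one.
\end{abstract}

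\maketitle

\section{Introduction}

The complexity $\cx(M)$ of a module $M$ for a finite group is the
polynomial rate of growth of its minimal projective resolution. It goes
back to Alperin~\cite{Alperin} (1977) and Alperin and Evens~\cite{AE}
(1981), and is equal to the dimension of the support variety of $M$.
For the symmetric groups in characteristic $p$, Hemmer and
Nakano~\cite{HN} (2002) found the complexities of the permutation
modules $M^\la$ and the Young modules. Much less is known about the
Specht modules $S^\la$. The $p$-weight $w$ of $\la$ is an upper bound,
since it is the $p$-rank of a defect group of the block. The VIGRE
algebra group at the University of Georgia conjectured that for $p$ odd
this bound is attained unless the diagram of $\la$ is built from
$p\times p$ squares. Hemmer~\cite{Hemmer} (2009) proved that the
complexity does drop for those diagrams, and posed the problem of
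bounding it from below, both for them and for all other partitions; see
Problems~5.1--5.3 of that paper, and also~\cite{Hemmer2}. Lim showed
that the complexity is $w$ for hooks~\cite{Lim2}, for certain
partitions with at most $p$ parts~\cite{Lim1}, and for Specht modules
with abelian vertices when $p$ is odd~\cite{Lim3}. He also showed
in~\cite{Lim1} that it is $p-1$ for the partition $(p^p)$ with $p$ odd.

We know of no earlier lower bound that applies to all partitions and
tends to infinity with $w$. The purpose of this paper is to prove one,
and it determines the complexity of every Specht module to within a
factor of $1-1/p$.

\begin{theorem}\label{th:main}
Let $p$ be any prime, and let $\la$ be a partition of $p$-weight $w$
with $p$-quotient $(\la^{(0)},\dots,\la^{(p-1)})$. Then in
characteristic $p$ we have
\[ \Bigl(1-\frac1p\Bigr)w\ \le\ w-\min_j|\la^{(j)}|\ \le\
   \cx(S^\la)\ \le\ w. \]
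\end{theorem}

This is proved as Corollary~\ref{co:main}. For $p$ odd, the lower bound
is attained by $\la=(p^p)$. We do not prove the VIGRE conjecture
itself. The theorem gives the predicted value when some component of
the quotient is empty, and otherwise it leaves a gap of at most $w/p$.

The argument runs as follows. Mark a runner of the abacus, and let $m$
be the size of the corresponding component of the quotient. We move the
marked runner past the others again and again, using the derived
equivalences of Chuang and Rouquier~\cite{CR}. This replaces $S^\la$ by
a complex which we cannot describe, but a theorem of
Losev~\cite{Losev} shows that it is built from partitions whose marked
component still has size at most $m$. When the marked runner is far
enough ahead, these partitions form an ideal for the dominance order.
We deduce that a suitable summand of the restriction to
$(\fS_p)^w$ is annihilated, as a complex of modules, by the product of
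any $m+1$ of the symmetrisers of the $w$ factors. The cohomology of this
summand comes from a $w$-fold multiple complex whose periods are joined
together by those symmetrisers. An intersection theorem of Avramov,
Buchweitz, Iyengar and Miller~\cite{ABIM} then shows that the
cohomology has Krull dimension at least $w-m$.

A module has complexity one exactly when it is the sum of a non-zero
periodic module and a projective module. We end the paper by finding
all Specht modules with this property.

\begin{theorem}\label{th:main2}
In every characteristic $p>0$, a Specht module has complexity one if
and only if it has weight one. For $0\le c\le p-2$, a Specht module has
complexity $c$ if and only if it has weight $c$.
\end{theorem}

\medskip
\noindent
{\bf Convention.} Throughout, $k$ is an algebraically closed field of
characteristic $p>0$, and $\fS_n$ is the symmetric group of degree $n$.
Modules for group algebras are finite dimensional. Cores, weights,
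quotients and residues are taken with respect to $p$. Specht modules of
weight zero are projective, so we fix a weight $w\ge 1$.

\section{Complexity}\label{se:cx}

Let $H$ be a finite group and $X$ a bounded complex of $kH$-modules. We
define $\cx(X)$ to be the least integer $c\ge 0$ such that
\[ \dim_k\Ext^i_{kH}(U,X)=O(i^{c-1})\qquad (i\to\infty) \]
for every $kH$-module $U$. For a module this is the usual complexity;
see Chapter~5 of~\cite{Benson}. We call $X$ \emph{perfect} if it is
quasi-isomorphic to a bounded complex of projective modules, or
equivalently if $\cx(X)=0$.

\begin{definition}
A bounded complex of $k\fS_n$-modules is \emph{$w$-perfect} if its
restriction to $\langle g\rangle$ is perfect whenever $g\in\fS_n$ is a
product of $w$ disjoint $p$-cycles. The condition is empty if $n<pw$.
\end{definition}

\begin{lemma}\label{le:closure}
Each of the properties ``$\cx(X)\le c$'' and ``$X$ is $w$-perfect'' is
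preserved by shifts, mapping cones and direct summands, and by
induction and restriction between $\fS_n$ and $\fS_{n+1}$.
\end{lemma}
\begin{proof}
For the first property, use the long exact sequence for $\Ext$ and
Frobenius reciprocity. For the second, only induction needs comment.
The intersection of $\langle g\rangle$ with a conjugate of $\fS_n$ is
either trivial or equal to $\langle g\rangle$, so the statement follows
from the Mackey formula.
\end{proof}

\begin{lemma}\label{le:Specht}
If $\la$ has weight $w$ then $S^\la$ is not $w$-perfect.
\end{lemma}
\begin{proof}
Let $\rho$ be the core of $\la$, and let $g$ be a product of $w$
disjoint $p$-cycles. All ways of passing from $\la$ to $\rho$ by
removing rim $p$-hooks have the same sign~\cite[Section~2.7]{JK}. So by
the Murnaghan--Nakayama rule, $\chi^\la(g)$ is a non-zero multiple of
$\chi^\rho(1)$. If $S^\la$ were projective over $k\langle g\rangle$,
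then the Specht lattice over the $p$-adic integers would also be
projective over $\langle g\rangle$, and $\chi^\la(g)$ would be zero.
\end{proof}

\begin{notation}\label{no:G}
Let $G=(\fS_p)^w$. For $1\le a\le w$, let $g_a$ be a $p$-cycle in the
$a$th factor, and let $N_a\in kG$ be the \emph{symmetriser} of that
factor, namely the sum of its elements. We set $g=g_1\dots g_w$, and
$N_A=\prod_{a\in A}N_a$ for $A\subseteq\{1,\dots,w\}$.
\end{notation}

\begin{lemma}\label{le:nonzero}
Let $Y$ be a bounded complex of $kG$-modules whose restriction to
$\langle g\rangle$ is not perfect. Then $H^*(G,Y)\ne 0$.
\end{lemma}
\begin{proof}
Suppose that $H^*(G,Y)=0$. Let $Q=\langle g_1,\dots,g_w\rangle$ and
$T=N_G(Q)/Q\cong(\bF_p^\times)^w$. Let $x_a\in H^2(Q,k)$ be inflated
from a non-zero element of $H^2(\langle g_a\rangle,k)$, and put
$u=x_1\dots x_w$.

If $\sigma\in G$ does not normalise $Q$, then
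$Q\cap\sigma^{-1}Q\sigma$ is generated by a proper subset of the $g_a$,
and $u$ restricts to zero on it. So if $z\in u\,H^*(Q,Y)$ is fixed by
$T$, the double coset formula gives
\[ 0=\Res^G_Q\Tr_Q^G(z)=(p-1)^wz, \]
and $z=0$. Now $H^*(Q,Y)$ is spanned by eigenvectors for $T$, and the
characters by which $T$ acts on $x_1,\dots,x_w$ generate its character
group. Given an eigenvector $v$, we may therefore choose
$1\le s_a\le p-1$ so that $x_1^{s_1}\dots x_w^{s_w}v$ is fixed by $T$,
and hence is zero. Thus $u^{p-1}$ annihilates $H^*(Q,Y)$.

All composition factors of $k[Q/\langle g\rangle]$ are trivial, so some
power of $u$ annihilates
\[ \Ext^*_{kQ}(k[Q/\langle g\rangle],Y)\cong H^*(\langle g\rangle,Y). \]
Each $x_a$ restricts to a non-zero element of
$H^2(\langle g\rangle,k)$, so $u$ acts bijectively here in large
degrees. Hence $H^i(\langle g\rangle,Y)=0$ for large $i$, which means
that $Y$ is perfect over $\langle g\rangle$.
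\end{proof}

\section{The abacus}\label{se:abacus}

We use the abacus as in~\cite[Section~2.7]{JK}, with infinitely many
beads. A partition $\la$ has a bead at each of the positions
$\la_t-t$ for $t\ge 1$. For $j\in\bZ/p$, \emph{runner} $j$ consists of
the positions congruent to $j$. Moving the beads to the smallest
possible positions on their runners gives the core $\rho$ of $\la$. The
\emph{level} $c_j$ of runner $j$ is the smallest position on that
runner which is empty in $\rho$. The beads of $\la$ on runner $j$ are
then at the positions
\begin{equation}\label{eq:beads}
c_j+p(\la^{(j)}_t-t)\qquad (t\ge 1)
\end{equation}
for a partition $\la^{(j)}$. These partitions form the quotient of
$\la$, and the weight is $\sum_j|\la^{(j)}|$.

The node $(t,s)$ has content $s-t$, and is an \emph{$i$-node} if its
content is congruent to $i$. Adding a node of content $x$ moves a bead
from $x-1$ to $x$. Two partitions of the same size have the same core
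if and only if they have the same number of $i$-nodes for each $i$. A
rim $p$-hook has exactly one $i$-node for each $i$.

We write $s_i\la$ for the partition obtained by interchanging the
positions $x-1$ and $x$ for all $x\equiv i$. This removes all removable
$i$-nodes and adds all addable ones. It carries runner $i-1$ to runner
$i$, raising its level by one, and runner $i$ to runner $i-1$, lowering
its level by one. Each runner takes its component of the quotient with
it. In particular, $s_i\la$ has core $s_i\rho$ and the same weight as
$\la$. We also write $s_i$ for the transposition of $i-1$ and $i$ in
$\bZ/p$.

\begin{definition}
Two partitions are in the same \emph{$i$-family} if they become equal
on removing all their removable $i$-nodes.
\end{definition}

Thus $\la$ and $s_i\la$ are in the same $i$-family. We write
$\trianglelefteq$ for the dominance order on partitions of a given
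size.

\begin{lemma}\label{le:family}
Let $\mu\trianglelefteq\nu$ be in the same $i$-family. Then
$|\mu^{(j)}|\le|\nu^{(j)}|$ for all $j\ne i-1$.
\end{lemma}
\begin{proof}
The two partitions differ only in $i$-nodes and have the same size. So
they have the same core, and they agree on every runner except $i-1$
and $i$. The beads on runner $i$ that belong to $\nu$ but not to $\mu$
are at the contents of the nodes of $\nu\setminus\mu$, and likewise
with $\mu$ and $\nu$ interchanged. It follows from~\eqref{eq:beads}
that $p(|\nu^{(i)}|-|\mu^{(i)}|)$ is the sum of the contents of $\nu$
minus the sum of the contents of $\mu$. This is non-negative, because
$\nu$ is obtained from $\mu$ by successively moving nodes to earlier
rows.
\end{proof}

\begin{definition}
Runner $j$ of a core is \emph{leading} if $c_j-c_{j'}\ge 2pw$ for all
$j'\ne j$.
\end{definition}

\begin{lemma}\label{le:leading}
Let $\rho$ be a core with leading runner $j$, and let $\mu$ and $\nu$
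be partitions with core $\rho$ and weight at most $w$.
\begin{enumerate}
\item We have $\mu_1+\dots+\mu_w=\rho_1+\dots+\rho_w+p|\mu^{(j)}|$.
\item If $\mu\trianglelefteq\nu$ or $\mu\subseteq\nu$ then
$|\mu^{(j)}|\le|\nu^{(j)}|$.
\item If $\nu/\mu$ is a horizontal strip with $p$ nodes then
$|\mu^{(j)}|<|\nu^{(j)}|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $b=c_j-pw$. Since $\mu^{(j)}$ has at most $w$ parts,
\eqref{eq:beads} shows that $\mu$ has exactly $w$ beads on runner $j$
at positions at least $b$, and that all smaller positions on this
runner are occupied. The beads on any other runner $j'$ are at
positions at most $c_{j'}+p(w-1)<b$. So $\mu_t-t\ge b$ if and only if
$t\le w$, and in that case $\mu_t=\rho_t+p\mu^{(j)}_t$. The same holds
for $\nu$. This proves (1), and (2) is a consequence.

In (3), the weight of $\nu$ is one more than that of $\mu$, so
$\nu/\mu$ contains a $j$-node $(t,s)$. Let $x=s-t$. We have $\mu_t<s$,
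and if $t>1$ then $s\le\mu_{t-1}$ because the strip is horizontal. Thus
$x>\mu_t-t$, and $x<\mu_{t-1}-(t-1)$ if $t>1$. So $x$ is an empty
position of $\mu$ on runner $j$, which forces $x\ge b$. Therefore
$\nu_t-t\ge x\ge b$, and $t\le w$. The strip meets the first $w$ rows,
and (1) gives the strict inequality.
\end{proof}

\section{Rickard complexes}\label{se:Rickard}

Let $\cP=\bigoplus_n\cP_n$ be the category of strict polynomial
functors over $k$. The part $\cP_n$ of degree $n$ is equivalent to the
category of modules for the Schur algebra $S(N,n)$ for any $N\ge n$.
We refer to~\cite{Green,HTY} for the following facts.

The category $\cP_n$ is a highest weight category for the dominance
order, with standard objects $\Delta(\la)$, costandard objects
$\nabla(\la)$, and simple objects $L(\la)\subseteq\nabla(\la)$. The
character of $\nabla(\la)$ is the Schur function $s_\la$. By
Donkin~\cite{Donkin}, the blocks of $\cP$ are indexed by cores and
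weights, and we write $\cP_{\rho,a}$ for the block with core $\rho$ and
weight $a$. For $M\in\cP_n$, let $fM$ be the $(1,\dots,1)$ weight space
of $M(k^n)$. This defines an exact functor to $k\fS_n$-modules, with
$f\nabla(\la)\cong S^\la$. It takes $\cP_{\rho,a}$ into the block of
the symmetric group with the same core and weight.

We have $\Ext^*(\Delta(\mu),\nabla(\nu))=0$ for $\mu\ne\nu$, while for
$\mu=\nu$ it is $k$ in degree zero. The $\nabla(\mu)$ form a full
exceptional collection in $\Db(\cP_n)$, with dual collection the
$\Delta(\mu)$. For a set $\Gamma$ of partitions of $n$, let
$\cD(\Gamma)$ be the triangulated subcategory of $\Db(\cP_n)$ generated
by the $\nabla(\mu)$ with $\mu\in\Gamma$. Then
\begin{equation}\label{eq:DGamma}
X\in\cD(\Gamma)\iff
\Ext^*(\Delta(\mu),X)=0\ \text{ for all }\mu\notin\Gamma .
\end{equation}

There are exact endofunctors $E$ and $F$ of $\cP$, where $(EM)(V)$ is
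the subspace of $M(V\oplus k)$ of weight one for the last coordinate,
and $(FM)(V)=M(V)\otimes V$. Taking weight spaces gives
\begin{equation}\label{eq:fEF}
fE\cong\Res\,f,\qquad fF\cong\Ind\,f.
\end{equation}
These functors decompose as $E=\bigoplus E_i$ and $F=\bigoplus F_i$,
over $i\in\bZ/p$. The objects $E_i\nabla(\la)$ and $F_i\nabla(\la)$
have filtrations by the $\nabla(\mu)$, with $\mu$ obtained from $\la$
by removing, respectively adding, an $i$-node. Each pair $(E_i,F_i)$ is
an $\mathfrak{sl}_2$-categorification in the sense of~\cite{CR}, by
Hong, Touz\'e and Yacobi~\cite{HTY}.

\begin{remark}
The arXiv version of~\cite{HTY} gives the details for $p$ odd. For any
$p$, one may instead use the categorification on rational
$GL_N$-modules in~\cite[Section~7.5]{CR}. Only finitely many blocks are
reached from a given one by $E_i$ and $F_i$. If $N$ is large and
$N\not\equiv -i$, the polynomial modules in these blocks are stable
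under that categorification.
\end{remark}

The next theorem collects the results we need on Rickard complexes.

\begin{theorem}[Chuang--Rouquier, Losev]\label{th:CRL}
For each core $\rho$ and each $i\in\bZ/p$ there is an equivalence
$\Theta_i\colon\Db(\cP_{\rho,w})\to\Db(\cP_{s_i\rho,w})$ with the
following properties.
\begin{enumerate}
\item Both $\Theta_i$ and its inverse are given by bounded complexes of
functors whose terms are direct summands of composites of $E_i$ and
$F_i$.
\item Each $i$-family $\fF$ is the difference of two ideals of the
poset of partitions whose Serre subcategories $\cP'\subseteq\cP''$ are
stable under $E_i$ and $F_i$. On the highest weight category
$\cP_\fF=\cP''/\cP'$, the functor induced by $\Theta_i$ takes the
costandard object with label $\la$ to a shift of the standard object
with label $s_i\la$.
\end{enumerate}
\end{theorem}

Part (1) is Theorem~6.4 of~\cite{CR}, together with the construction in
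Section~6.1 there. In the language of~\cite{Losev}, $\cP$ is a highest
weight $\mathfrak{sl}_2$-categorification (Sections~3 and~4 of that
paper), the subquotients $\cP_\fF$ are basic categorifications
(Section~5), and on a basic categorification the Rickard complex
performs Ringel duality (Section~7). Of the Rickard complex and the
inverse of the Rickard complex in the opposite direction, we take
$\Theta_i$ to be the one sending costandard objects to standard ones.
The label $s_i\la$ is determined by the action on the Grothendieck
group.

\begin{lemma}\label{le:invariance}
For $X\in\Db(\cP_{\rho,w})$ we have $\cx(f\Theta_iX)=\cx(fX)$, and
$f\Theta_iX$ is $w$-perfect if and only if $fX$ is.
\end{lemma}
\begin{proof}
By Theorem~\ref{th:CRL}\,(1) and~\eqref{eq:fEF}, each of $fX$ and
$f\Theta_iX$ is obtained from the other by finitely many of the
operations in Lemma~\ref{le:closure}.
\end{proof}

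\begin{definition}
Let $\Gamma(\rho,j,m)$ be the set of partitions $\mu$ with core $\rho$
and weight $w$ such that $|\mu^{(j)}|\le m$. We abbreviate
$\cD(\Gamma(\rho,j,m))$ to $\cD(\rho,j,m)$.
\end{definition}

\begin{proposition}\label{pr:move}
If $j\ne i$ then $\Theta_i$ takes $\cD(\rho,j,m)$ into
$\cD(s_i\rho,s_ij,m)$.
\end{proposition}
\begin{proof}
It suffices to consider $X=\Theta_i\nabla(\la)$ with
$\la\in\Gamma(\rho,j,m)$. Let $\fF$ be the $i$-family of $\la$. The
objects having a filtration by the $\nabla(\nu)$ with $\nu\in\fF$ are
closed under $E_i$, $F_i$ and direct summands, so $X$ is a bounded
complex of such objects. Thus $\Ext^*(\Delta(\mu),X)=0$ for
$\mu\notin\fF$.

Let $\pi\colon\cP''\to\cP_\fF$ be the quotient functor, and let
$\mu\in\fF$. For an object $M$ with a filtration as above, $\pi$ gives
an isomorphism $\Hom(\Delta(\mu),M)\cong\Hom(\pi\Delta(\mu),\pi M)$,
and the higher $\Ext$ groups vanish on both sides. This follows by
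induction on the length of the filtration. By
Theorem~\ref{th:CRL}\,(2) we obtain, up to a shift in degree,
\[ \Ext^*_\cP(\Delta(\mu),X)\cong
   \Ext^*_{\cP_\fF}(\pi\Delta(\mu),\pi X)\cong
   \Ext^*_{\cP_\fF}(\pi\Delta(\mu),\pi\Delta(s_i\la)). \]
The last group is zero unless $\mu\trianglelefteq s_i\la$. For such
$\mu$, since $s_ij\ne i-1$, Lemma~\ref{le:family} gives
\[ |\mu^{(s_ij)}|\le|(s_i\la)^{(s_ij)}|=|\la^{(j)}|\le m. \]
Now apply~\eqref{eq:DGamma}.
\end{proof}

\begin{corollary}\label{co:move}
Let $X\in\cD(\rho,j,m)$, and suppose that $fX$ is not $w$-perfect. Then
there are a core $\rho'$ with a leading runner $j'$ and a complex
$X'\in\cD(\rho',j',m)$, such that $fX'$ is not $w$-perfect and
$\cx(fX')=\cx(fX)$.
\end{corollary}
\begin{proof}
Mark runner $j$, and apply
$\Theta_{j+1},\Theta_{j+2},\Theta_{j+3},\dots$ in turn. At the step
using $\Theta_i$, the marked runner is carried from $i-1$ to $i$, so
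Proposition~\ref{pr:move} applies. The level of the marked runner goes
up by one at each step, and the levels of the other runners never go
up. After finitely many steps the marked runner is leading. The
remaining statements follow from Lemma~\ref{le:invariance}.
\end{proof}

\section{The symmetrisers}\label{se:symm}

Throughout this section, $\rho$ is a core with leading runner $j$. Put
$d=|\rho|$ and $n=d+pw$. We embed the group $G$ of
Notation~\ref{no:G} in $\fS_n$, with the $a$th factor permuting
$d+p(a-1)+1,\dots,d+pa$.

\begin{definition}
For $0\le a\le w$, let $b_a$ be the block idempotent of $k\fS_{d+pa}$
with core $\rho$. Set $\ep=b_0b_1\dots b_w\in k\fS_n$.
\end{definition}

The $b_a$ commute with each other and with $G$, so $\ep$ is an
idempotent commuting with $G$. Chuang and Kessar~\cite{CK} used this
product in their study of Rouquier blocks.

\begin{lemma}\label{le:Brauer}
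Let $M$ be a $k\fS_n$-module in the block $b_w$. Then $(1-\ep)M$ is
projective over $k\langle g\rangle$.
\end{lemma}
\begin{proof}
The Brauer homomorphism
$\Br\colon(k\fS_n)^{\langle g\rangle}\to kC_{\fS_n}(g)$ is an algebra
map with kernel $\Tr_1^{\langle g\rangle}(k\fS_n)$. On $b_a$ it agrees
with the Brauer homomorphism of $\fS_{d+pa}$ for the subgroup
$\langle g_1\dots g_a\rangle$, which has exactly $d$ fixed points. For
a $p$-subgroup of a symmetric group, the Brauer homomorphism takes the
block idempotent with core $\rho$ to the block idempotent with core
$\rho$ of the symmetric group on the fixed points~\cite{Puig}. So
$\Br(b_a)=b_0$ for all $a$, and $\Br(b_w-\ep)=0$. The idempotent
$b_w-\ep$ is therefore a trace from the trivial subgroup, and
$(1-\ep)M=(b_w-\ep)M$ is projective by Higman's criterion.
\end{proof}

\begin{lemma}\label{le:kill}
Suppose that every composition factor of $M\in\cP_n$ has its label in
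$\Gamma(\rho,j,m)$. Then $N_A\,\ep fM=0$ whenever $|A|>m$.
\end{lemma}
\begin{proof}
For any $M'\in\cP$, the space $(E^pM')(V)$ is the subspace of
$M'(V\oplus k^p)$ of weight $(1,\dots,1)$ for the last $p$ coordinates,
and $\fS_p$ acts on it by permuting them. Define another exact functor
$\bar E$ by letting $(\bar EM')(V)$ be the subspace of $M'(V\oplus k)$
of weight $p$ for the last coordinate. The sum map $k^p\to k$ gives a
natural transformation $E^p\to\bar E$. The diagonal $k\to k^p$,
followed by projection to the weight space, gives one $\bar E\to E^p$.
A matrix $(z_{st})$ acting on $k^p$, followed by this projection,
induces $\sum_{\sigma\in\fS_p}\bigl(\prod_tz_{\sigma(t),t}\bigr)\sigma$
on $E^p$. Taking all $z_{st}=1$, we see that the composite
$E^p\to\bar E\to E^p$ is the symmetriser.

Let $\beta_a$ be the projection of $\cP$ onto $\cP_{\rho,a}$.
By~\eqref{eq:fEF} we have
\[ \ep fM\cong f\,\beta_0E^p\beta_1E^p\dots\beta_{w-1}E^p\beta_wM, \]
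with the $a$th factor of $G$ acting on the copy of $E^p$ between
$\beta_{a-1}$ and $\beta_a$. Let $\Psi_A$ be the exact functor obtained
from the right hand side by replacing that copy with $\bar E$ for each
$a\in A$. The action of $N_A$ on $\ep fM$ factors through $\Psi_AM$,
so it is enough to show that $\Psi_AM=0$. By exactness and the
inclusions $L(\mu)\subseteq\nabla(\mu)$, we need only prove that
$\Psi_A\nabla(\mu)=0$ for $\mu\in\Gamma(\rho,j,m)$.

The dimension of $\Psi_A\nabla(\mu)$ can be computed in the
Grothendieck group, from the branching rule for Schur functions. It is
zero unless there is a chain
\[ \rho=\kappa^0\subset\kappa^1\subset\dots\subset\kappa^w=\mu \]
in which $\kappa^a$ has core $\rho$ and weight $a$, and
$\kappa^a/\kappa^{a-1}$ is a horizontal strip for each $a\in A$. By
Lemma~\ref{le:leading}\,(2) and~(3), such a chain forces
$|\mu^{(j)}|\ge|A|>m$.
\end{proof}

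\begin{proposition}\label{pr:Y}
Let $X\in\cD(\rho,j,m)$, and suppose that $fX$ is not $w$-perfect. Then
there is a bounded complex $Y$ of $kG$-modules such that
\begin{enumerate}
\item $\cx(Y)\le\cx(fX)$,
\item $H^*(G,Y)\ne 0$,
\item $N_A$ annihilates every term of $Y$ whenever $|A|>m$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{le:leading}\,(2), $\Gamma=\Gamma(\rho,j,m)$ is an ideal
in the poset of the highest weight category $\cP_{\rho,w}$. Let
$\cP[\Gamma]$ be the Serre subcategory generated by the $L(\mu)$ with
$\mu\in\Gamma$. It contains the corresponding $\nabla(\mu)$, and the
functor $\Db(\cP[\Gamma])\to\Db(\cP_{\rho,w})$ is fully faithful, by
Cline, Parshall and Scott~\cite[Theorem~3.9]{CPS}. Its essential image
therefore contains $\cD(\Gamma)$. So we may assume that $X$ is a
bounded complex whose terms lie in $\cP[\Gamma]$.

Put $Y=\ep fX$. This is a direct summand of the restriction of $fX$ to
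$G$, which gives (1). By Lemma~\ref{le:Brauer} the complementary
summand is perfect over $\langle g\rangle$, so $Y$ is not. Now (2)
follows from Lemma~\ref{le:nonzero}, and (3) from Lemma~\ref{le:kill}.
\end{proof}

\begin{remark}
Property (3) concerns the terms of $Y$ and not just its cohomology.
This is the reason for working in $\cP$, where an ideal of partitions
gives a fully faithful embedding of derived categories.
\end{remark}

\section{The multiple complex}\label{se:multiple}

Let $R=k[y_1,\dots,y_w]$ be a graded polynomial ring, regarded as a
differential graded algebra with zero differential. We use the
following case of the New Intersection Theorem of Avramov, Buchweitz,
Iyengar and Miller~\cite[Theorem~5.1]{ABIM}, which extends a theorem of
Carlsson~\cite{Carlsson}.

\begin{theorem}\label{th:NIT}
Let $C$ be a differential graded $R$-module with $H^*(C)\ne 0$. Suppose
that $C$ has a filtration by differential graded submodules with $m+1$
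successive quotients, each quasi-isomorphic to a finite direct sum of
shifts of $R$. Then the annihilator of $H^*(C)$ has height at most $m$.
\end{theorem}

The way we apply it is modelled on the Loewy length inequalities
in~\cite{ABIM}. The case $m=0$ is analogous to a theorem of
Shamash~\cite{Shamash} on hypersurface sections.

\begin{proposition}\label{pr:multiple}
Let $Y$ be a bounded complex of $kG$-modules with $H^*(G,Y)\ne 0$.
Suppose that $N_A$ annihilates every term of $Y$ whenever $|A|>m$. Then
$\cx(Y)\ge w-m$.
\end{proposition}
\begin{proof}
Put $q=2p-2$. The trivial $k\fS_p$-module satisfies
$\Omega^qk\cong k$, so there is an exact sequence
\[ 0\to k\to P_{q-1}\to\dots\to P_1\to P_0\to k\to 0 \]
in which the $P_r$ are projective and $P_0=P_{q-1}$ is the projective
cover of $k$. The symmetriser acts on this projective cover as a
non-zero map from the head to the socle. So we obtain a projective
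resolution $P_*$ of $k$ by setting $P_{r+q}=P_r$ and joining
consecutive periods by multiplication by the symmetriser.

The outer tensor product of $w$ copies of $P_*$ is a $w$-fold multiple
complex whose total complex is a projective resolution of $k$ over
$kG$. Let $C$ be the complex of homomorphisms from this resolution to
$Y$, so that $H^*(C)=H^*(G,Y)$. Consider the finite dimensional graded
vector space
\[ B=\bigoplus_{0\le r_1,\dots,r_w<q}
   \Hom_{kG}(P_{r_1}\boxtimes\dots\boxtimes P_{r_w},Y). \]
Write the $a$th index of the multiple complex as $qs_a+r_a$ with
$0\le r_a<q$, and record $(s_1,\dots,s_w)$ by the monomial
$y_1^{s_1}\dots y_w^{s_w}$. This identifies $C$ with $R\otimes_kB$,
where each $y_a$ has degree $q$. Since $q$ is even, the signs in the
total differential do not depend on the $s_a$. The differential is thus
$R$-linear, of the form
\[ \partial=1\otimes\partial_0+\sum_{a=1}^w y_a\otimes\nu_a. \]
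Here $\nu_a$ is zero on the summands of $B$ with $r_a\ne q-1$. It takes
a summand with $r_a=q-1$ to the corresponding summand with $r_a=0$ by
$\phi\mapsto\pm\phi N_a=\pm N_a\phi$.

Comparing coefficients of monomials in $\partial^2=0$ shows that
$\partial_0,\nu_1,\dots,\nu_w$ square to zero and anticommute. A
product of $m+1$ distinct $\nu_a$ is zero by the hypothesis on $Y$.
Hence every product of $m+1$ of the $\nu_a$ is zero.

Let $B_t$ be the sum of the images of all products of $t$ of the
$\nu_a$. Then
\[ B=B_0\supseteq B_1\supseteq\dots\supseteq B_{m+1}=0,\qquad
   \partial_0B_t\subseteq B_t,\qquad \nu_aB_t\subseteq B_{t+1}. \]
So the $R\otimes B_t$ are differential graded submodules of $C$. The
differential on $R\otimes(B_t/B_{t+1})$ is $1\otimes\partial_0$, and
this quotient is therefore quasi-isomorphic to
$R\otimes H^*(B_t/B_{t+1},\partial_0)$, a finite direct sum of shifts
of $R$. By Theorem~\ref{th:NIT}, the finitely generated graded
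$R$-module $H^*(G,Y)$ has Krull dimension at least $w-m$. On the other
hand $\dim_kH^i(G,Y)=O(i^{\cx(Y)-1})$, so its Krull dimension is at
most $\cx(Y)$.
\end{proof}

\section{The lower bound}

\begin{theorem}\label{th:bound}
Let $\rho$ be any core, let $j\in\bZ/p$, and let $X\in\cD(\rho,j,m)$.
If $fX$ is not $w$-perfect then $\cx(fX)\ge w-m$.
\end{theorem}
\begin{proof}
By Corollary~\ref{co:move} we may assume that runner $j$ is leading.
Let $Y$ be the complex given by Proposition~\ref{pr:Y}. Then
Proposition~\ref{pr:multiple} gives $\cx(fX)\ge\cx(Y)\ge w-m$.
\end{proof}

\begin{corollary}\label{co:main}
For every partition $\la$ of weight $w$ we have
\[ (1-1/p)w\le w-\min_j|\la^{(j)}|\le\cx(S^\la)\le w. \]
\end{corollary}
\begin{proof}
The $p$ numbers $|\la^{(j)}|$ have sum $w$, which gives the first
inequality. For the second, let $\rho$ be the core of $\la$, and choose
$j$ with $m=|\la^{(j)}|$ minimal. Then $\nabla(\la)\in\cD(\rho,j,m)$,
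and $f\nabla(\la)=S^\la$ is not $w$-perfect by Lemma~\ref{le:Specht}.
So Theorem~\ref{th:bound} applies. The third holds because a defect
group of the block is a Sylow $p$-subgroup of $\fS_{pw}$, and this has
$p$-rank $w$.
\end{proof}

\begin{remark}
A Specht module of complexity $c$ has weight at most $pc/(p-1)$.
Scopes~\cite{Scopes} showed that the blocks of a given weight fall into
finitely many classes under Morita equivalences that preserve Specht
modules. So for fixed $p$ and $c$, there are only finitely many Specht
modules of complexity at most $c$ up to these equivalences.
\end{remark}

\section{Examples}

We first show why Rickard complexes are needed in
Proposition~\ref{pr:move}, and then compare the bound with the VIGRE
conjecture.

\begin{example}
Let $p=2$ and $\la=(2,2)$. The core is empty, and both components of
the quotient have size one. Mark runner $1$ and apply $s_0$, so that
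the core becomes $(1)$ and the marked runner becomes runner $0$. The
partitions of $5$ in the $0$-family of $\la$ are
\[ (3,2),\qquad s_0\la=(3,1,1),\qquad (2,2,1), \]
and their marked components have sizes $2$, $1$ and $0$. The object
$F_0\nabla(\la)$ has sections $\nabla(3,2)$ and $\nabla(2,2,1)$, so
induction alone loses the bound on the marked component. The other term
of the Rickard complex is $F_0^{(2)}E_0\nabla(\la)$, which has all
three sections. The two copies of $\nabla(3,2)$ cancel.
\end{example}

\begin{example}
Let $p$ be odd, and suppose that the diagram of $\la$ is obtained from
that of a non-empty partition $\alpha$ by replacing each node with a
$p\times p$ square. Every component of the quotient of $\la$ is then
$\alpha$, and $w=p|\alpha|$. Combining Theorem~\ref{th:main} with
Hemmer's theorem~\cite{Hemmer} gives
\[ (p-1)|\alpha|\le\cx(S^\la)\le p|\alpha|-1. \]
For $\alpha=(1)$ the two sides agree, and we recover Lim's
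value~\cite{Lim1} for $S^{(p^p)}$. In particular, the constant $1-1/p$
in Theorem~\ref{th:main} cannot be increased.
\end{example}

\begin{example}
For $p=3$ and $\la=(9,6^5)$, the components of the quotient are
$(2,2)$, $(2,2)$ and $(3,2)$. Theorem~\ref{th:main} gives
$9\le\cx(S^\la)\le 13$. The VIGRE conjecture predicts $13$, and our
method does not decide this case.
\end{example}

\section{Periodic Specht modules}

It remains to prove Theorem~\ref{th:main2}. For $p$ odd it is contained
in the following statement.

\begin{proposition}\label{pr:small}
If $\la$ has weight $w$ and $\cx(S^\la)\ne w$, then
$p-1\le\cx(S^\la)<w$.
\end{proposition}
\begin{proof}
Let $m=\min_j|\la^{(j)}|$. Corollary~\ref{co:main} shows that
$\cx(S^\la)<w$ and $m\ge 1$. Since $w\ge pm$, it also gives
$\cx(S^\la)\ge w-m\ge(p-1)m\ge p-1$.
\end{proof}

In characteristic two, one family has to be checked separately.

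\begin{lemma}\label{le:two}
If $p=2$ then every Specht module of weight two has complexity two.
\end{lemma}
\begin{proof}
By Corollary~\ref{co:main} we may assume that the quotient is
$((1),(1))$. The core is $(t,t-1,\dots,1)$ for some $t\ge 0$. For
$t\ge 2$, the weight two blocks for $t$ and $t-1$ are related by one of
the Morita equivalences of Scopes~\cite{Scopes}. This matches Specht
modules with the same quotient, up to the order of the components. It
preserves complexity, since it and its inverse are summands of
restriction and induction. So we are left with $t=0$ and $t=1$, where
the partitions are $(2,2)$ and $(3,1,1)$.

The normal four-subgroup of $\fS_4$ acts trivially on $S^{(2,2)}$.
Next, $S^{(3,1,1)}\cong\Lambda^2S^{(4,1)}$, and $S^{(4,1)}$ restricts
to the natural permutation module for $\fS_4$. Since $p=2$, the
restriction of $S^{(3,1,1)}$ to $\fS_4$ is the permutation module on
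two element subsets. The subset $\{1,2\}$ is fixed by
$\langle(1\,2),(3\,4)\rangle$. In both cases the restriction to some
four-subgroup has a trivial summand, so the complexity is two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main2}]
By Proposition~\ref{pr:small}, the complexity and the weight are equal
as soon as the complexity is at most $p-2$ or the weight is at most
$p-1$. This proves the second statement, the first statement for $p$
odd, and the fact that weight one implies complexity one for all $p$.
Finally, let $p=2$ and $\cx(S^\la)=1$. By Corollary~\ref{co:main} the
weight is one or two, and Lemma~\ref{le:two} excludes two.
\end{proof}

\end{document}
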